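\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}

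\title{Borsuk--Ulam Thresholds, Sphere Packings, and the\\
Gromov--Hausdorff Distance Between Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sharp constant $c_{m,n}$ in the quantitative Borsuk--Ulam theorem for odd
functions $\Sp^n\to\Sp^m$ is the topological lower bound for
$2\dgh(\Sp^m,\Sp^n)$. We show that it is governed by optimal codes in all
dimensions. Up to a factor $O(m^2\log^2 2m)$ and a relative change $O(1/m)$ in
$\delta$, the largest $n$ with $c_{m,n}<\pi-\delta$ is the largest number of
lines in $\R^{m+1}$ with pairwise angles at least $\delta$. The previous bounds
differed by a factor exponential in $m$.

\smallskip
We also prove that
\[
 c_{m,n}=\arccos\Bigl(-\frac1{m+1}\Bigr)
 \qquad\bigl(m<n\le\lfloor 3m/2\rfloor+2\bigr).
\]
This was known for $n-m\le2\log_2m+O(1)$, and it fails for $n>2m+2$.

\smallskip
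Finally, the Gromov--Hausdorff distance from $\Sp^m$ to a round $n$-sphere of
large radius obeys the same law, with spherical codes in place of lines.
Gromov--Hausdorff distances between round spheres therefore determine the
optimal density of sphere packings in $\R^m$ up to a polynomial factor.
\end{abstract}

\tableofcontents

\section{Main results and proof strategy}\label{sec:intro}

Let $\Sp^m\subset\R^{m+1}$ be the unit sphere with its geodesic metric $d$. A
function between spaces with involutions is \emph{odd} if it commutes with them.
Maps are continuous, while functions need not be. The \emph{coindex} $\coind Z$
is the largest $n$ for which there is an odd map $\Sp^n\to Z$, and the
\emph{index} $\ind Z$ is the least $n$ for which there is an odd map
$Z\to\Sp^n$. The Borsuk--Ulam theorem gives $\coind Z\le\ind Z$.

The simplices of the Vietoris--Rips complex $\VR(\Sp^m;r)$ are the finite sets of
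diameter at most $r$. For $1\le m<n$ put
\[
 c_{m,n}:=\inf\{r:\coind\VR(\Sp^m;r)\ge n\},
 \qquad
 \zeta_m:=\arccos\Bigl(-\frac1{m+1}\Bigr).
\]
Adams et al.\ \cite[Main Theorem and Theorems~1.3 and~5.2]{ABC} proved that
$c_{m,n}$ is the infimum, over all odd functions $f\colon\Sp^n\to\Sp^m$, of the
\emph{modulus of discontinuity}
$\sup_x\inf_{U\ni x\text{ open}}\diam f(U)$, and that
\begin{equation}\label{eq:chain}
 2\dgh(\Sp^m,\Sp^n)\ \ge\ c_{m,n}\ \ge\ \zeta_m .
\end{equation}
Here $2\dgh$ is the infimum of the distortions of correspondences.

\paragraph{The threshold problem.}
Kim, Lim and M\'emoli \cite{KLM} showed that \eqref{eq:chain} consists of
equalities when $n=m+1$. We study $c_{m,n}$ for all $n$. Write $\pack(X,\delta)$
for the largest size of a subset of $X$ with pairwise distances at least
$\delta$, and put
\[
 P_m(\delta):=\pack(\RP^m,\delta),\qquad A_m(\delta):=\pack(\Sp^m,\delta).
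\]
These are the sizes of optimal projective and spherical codes. Adams, Bush and
Frick \cite[Theorems~2 and~3]{ABF} placed $\coind\VR(\Sp^m;\pi-\delta)+1$
between $P_m(\delta)$ and the number of open balls of radius $\delta/2$ needed
to cover $\RP^m$. For fixed $\delta$, the ratio of these two bounds is
exponential in $m$. Our first theorem shows that the packing bound is the
correct one.

\begin{maintheorem}[Thresholds and projective codes]\label{thm:A}
There is an absolute constant $C_0$ with the following property. Let $m\ge1$,
$0<\delta\le\pi/2$ and $0<\varepsilon\le1/2$, and put
$\Lambda(m,\varepsilon):=C_0\,m^2\log^2(m/\varepsilon)$. Then
$Z:=\VR(\Sp^m;\pi-\delta)$ satisfies
\begin{equation}\label{eq:A}
 P_m(\delta)\ \le\ \coind Z+1\ \le\ \ind Z+1
 \ \le\ \Lambda(m,\varepsilon)\,P_m\bigl((1-\varepsilon)\delta\bigr).
\end{equation}
\end{maintheorem}

The last inequality is the new one. Its constant does not depend on $\delta$,
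and it remains polynomial in $m$ even for $\varepsilon=2^{-m}$. Thus an odd map
from $\Sp^n$ into $Z$, however it is built, forces the existence of a code with
$n/\mathrm{poly}(m)$ lines at almost the same angle.

\paragraph{The range of the regular simplex.}
When $n$ is comparable to $m$, Theorem~\ref{thm:A} is too coarse, and we give
an exact answer instead. Let $q_m$ be the largest $n$ with $c_{m,n}=\zeta_m$.
Lim, M\'emoli and Wang \cite{LMWb} call the range $m<n\le q_m$ the \emph{first
plateau}. Their lower bound is $q_m\ge m+2\log_2(m+1)+O(1)$. We show that the
plateau has linear length.

\begin{maintheorem}[The first plateau is linear]\label{thm:B}
Let $m\ge1$ and $m<n\le\lfloor3m/2\rfloor+2$. There is an odd function
$\Sp^n\to\Sp^m$ whose modulus of discontinuity is exactly $\zeta_m$. In
particular $c_{m,n}=\zeta_m$, and
\begin{equation}\label{eq:B}
 \lfloor 3m/2\rfloor+2\ \le\ q_m\ \le\ 2m+2 .
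\end{equation}
\end{maintheorem}

This computes $c_{m,n}$ for asymptotically one third of the pairs $m<n\le T$ as
$T\to\infty$. The new part of \eqref{eq:B} is the lower bound; the upper bound
is a simple form of the height estimates in \cite[Section~5]{LMWb}. Both are
attained, since $q_1=3$, $q_4=8$ and $q_2=6$ by \cite[Theorem~D]{LMWb}.

\paragraph{Spheres of different radii.}
Let $\Sp^n_R$ be the round sphere of radius $R\ge1$ with its geodesic metric.
The trivial bound on $2\dgh(\Sp^m,\Sp^n_R)$ is $\pi R$, and we denote the
deficit by
\[
 g_{m,n}(R):=\pi R-2\dgh(\Sp^m,\Sp^n_R).
\]

\begin{maintheorem}[Gromov--Hausdorff distances and spherical codes]\label{thm:C}
Let $1\le m<n$ and $R\ge\max\{12,2\sqrt n\}$, and let $\delta$, $\varepsilon$
and $\Lambda$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $n+2\le A_m(\delta)$, then $g_{m,n}(R)\ge\delta$.
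\item If $g_{m,n}(R)\ge\delta$, then
$n+1\le\Lambda(m,\varepsilon)\,A_m((1-\varepsilon)\delta)$.
\item One has $g_{m,n}(R)\le\pi/2$. If $n\le2m$, then
$\dgh(\Sp^m,\Sp^n_R)=\frac{\pi R}2-\frac\pi4$.
\end{enumerate}
\end{maintheorem}

\begin{remark}[What is left open]
These theorems do not compute $\dgh(\Sp^m,\Sp^n)$ for two unit spheres. That
distance can exceed $c_{m,n}/2$ because of concentration of measure
\cite{LMWa}; the condition on $R$ in Theorem~\ref{thm:C} removes this second
obstruction. We also do not determine the asymptotics of $q_m/m$.
\end{remark}

\paragraph{Context and motivation.}
Dubins and Schwarz \cite{DS} found the least discontinuity of an odd function
$\Sp^{m+1}\to\Sp^m$. Lim, M\'emoli and Smith \cite{LMS} turned their theorem into
the bound $\dgh(\Sp^m,\Sp^n)\ge\zeta_m/2$ and posed the problem of computing
these distances. The thresholds $c_{m,n}$ were introduced in \cite{ABC} to
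capture the dependence on $n$. They are known for all $n$ only when $m=1$, where
they give the exact distances \cite{HJ}.

Theorems~\ref{thm:A} and~\ref{thm:C} identify the nature of the general problem.
At the exponential scale in $m$, computing the thresholds is equivalent to
finding the sizes of optimal codes, and computing Gromov--Hausdorff distances
between round spheres of arbitrary radii is at least as hard. In particular both
problems contain the sphere-packing problem (Corollary~\ref{cor:density}).
Conversely, every upper bound for codes now yields a Borsuk--Ulam theorem.

\paragraph{Organization.}
The rest of this section defines the two constructions, outlines the proofs, and
discusses the index inequality that we use. Section~\ref{sec:consequences}
derives consequences, and Section~\ref{sec:previous} compares our arguments with
earlier ones. Section~\ref{sec:index} bounds the index by packing numbers, and
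Section~\ref{sec:plateau} proves Theorem~\ref{thm:B}.
Section~\ref{sec:assembly} completes the proofs of Theorems~\ref{thm:A}
and~\ref{thm:C}. The letter $C$ denotes absolute constants that may change from
line to line.

\subsection{Containers and stabilized simplices}\label{sec:constructions}

A \emph{free complex} is a nonempty finite simplicial complex with a simplicial
involution $u\mapsto-u$ such that no simplex contains both $u$ and $-u$. It is
\emph{flag} if every set of pairwise adjacent vertices is a simplex.

\begin{definition}[Cross sets and containers]\label{def:container}
Let $K$ be a free flag complex. A nonempty set $S$ of vertices is a \emph{cross
set} if $u$ is adjacent to both $u'$ and $-u'$ whenever $u,u'\in S$ are
distinct. Let $\omega(K)$ be the largest size of a cross set. Let $N(S)$ consist
of the vertices that are equal or adjacent to every vertex of $S$. The
\emph{container} of $S$ is
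\[
 \mathcal C(S):=N(S)\setminus\bigl(-N(S)\bigr).
\]
\end{definition}

In a Vietoris--Rips complex on a sphere at scale $\pi-\delta$, the cross sets are
exactly the sets of representatives of projective codes with angle at least
$\delta$.

For the second construction, let $H_N\subset\R^N$ be the zero-sum hyperplane, on
which the symmetric group $\Sym_N$ acts by permuting coordinates. Put
\[
 W:=\R^{m+1},\qquad W':=W\oplus\R^{m+1},\qquad N:=m+2,\qquad N':=2m+3 .
\]
Padding with zeros embeds $H_N$ in $H_{N'}$. The orthogonal complement
$H_N^\perp$ has dimension $m+1$, and $\Sym_N$ acts trivially on it. Fix a linear
isometry $\lambda$ from $H_N^\perp$ onto the second summand of $W'$. We write
$\Isom$ for spaces of linear isometric embeddings.

\begin{definition}[Stabilization]\label{def:stab}
The spaces of inscribed regular simplices in $W$ and $W'$ are
\[
 F:=\Isom(H_N,W)/\Sym_N,\qquad F':=\Isom(H_{N'},W')/\Sym_{N'} .
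\]
Their involutions are induced by $-1$ on $W$ and by $(-1)\oplus1$ on $W'$. The
\emph{stabilization} $F\to F'$ is the odd map $[g]\mapsto[g\oplus\lambda]$. Put
$J:=\Sp^m*F$ and $J':=\Sp^m*F'$.
\end{definition}

Projecting a stabilized simplex to $W$ gives a scaled copy of the original
simplex together with the origin. Hence the stabilization is an embedding of
closed connected manifolds, and we regard $J$ as a subspace of $J'$.

\subsection{Proof strategy}

A Vietoris--Rips complex on a fine net has very many maximal faces. However,
each simplex lies in the container of a maximal code inside it, so there are at
most as many containers as codes. An inequality between index and face counts
then bounds the index by the size of the largest code, up to logarithms of the
size of the net. A decomposition into small regions removes the dependence of
these logarithms on $\delta$. This gives Theorem~\ref{thm:A} and
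Theorem~\ref{thm:C}(ii).

For Theorem~\ref{thm:B} we need odd maps from large spheres into $J$. The
involution on $F$ is free, but the one on $F'$ has a fixed point, so $J'$
receives odd maps from all spheres. By homological stability for symmetric
groups, $F$ and $F'$ have the same mod-two homology up to degree about $m/2$.
The obstructions to compressing such a map into $J$ therefore have odd order up
to dimension about $3m/2$, and odd self-maps of spheres remove them.

\subsection{The index inequality}

We use the topological Figiel--Lindenstrauss--Milman theorem of Frick, Hosseini,
Myzelev, Narnapatti and Vasileuski, in its simplicial case.

\begin{theorem}[\cite{FHMNV}]\label{thm:FLM}
A free complex $K$ with $v$ vertices and $f$ maximal faces satisfies
$\ind K+1\le C\log v\log f$.
\end{theorem}

The following weaker form has a short proof, based on Maurey's sampling method
\cite{Pisier}. Using it in place of Theorem~\ref{thm:FLM} gives all our results
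with $\Lambda=C_0m^3\log^3(m/\varepsilon)$.

\begin{proposition}\label{prop:weak}
In the same notation, $\ind K+1\le C\log^2v\,\log f$.
\end{proposition}

\begin{proof}
For a maximal face $\sigma$, let $h_\sigma:=\mathbf 1_\sigma-\mathbf 1_{-\sigma}$,
an odd function on the vertex set. Assign to each simplex, in an odd way, a
maximal face containing it, and extend affinely over the barycentric
subdivision. This gives an odd map $x\mapsto h_x$ from $K$ to the convex hull of
the $h_\sigma$. The simplices of a chain share a vertex, so $\max_uh_x(u)=1$.

Put $\beta:=\log(2v)$. For $h$ in this convex hull define
\[
 Z_h:=\sum_ue^{\beta h(u)},\qquad \pi_h:=e^{\beta h}/Z_h,\qquad
 \phi(h):=\sqrt{\pi_h}-\sqrt{\pi_{-h}}\in\R^v .
\]
The map $\phi$ is odd, and $|\phi(h_x)|^2=2-2v/Z_{h_x}\ge1$.

Write $h=h_x$ as the mean of a random $h_\sigma$, and let $\hat h$ be the
average of $k$ independent samples. By Jensen's inequality and Hoeffding's
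lemma, the relative entropy satisfies
\[
 \mathbb E\,D(\pi_h\Vert\pi_{\hat h})
 =\mathbb E\log\sum_u\pi_h(u)e^{\beta(\hat h(u)-h(u))}\le\frac{\beta^2}{2k}.
\]
Since $|\sqrt{\pi_h}-\sqrt{\pi_{\hat h}}|^2\le D(\pi_h\Vert\pi_{\hat h})$ and
$\pi_{-h}(u)=\pi_h(-u)$, some $\hat h$ satisfies
$|\phi(h)-\phi(\hat h)|^2\le2\beta^2/k$. Take $k:=\lfloor32\beta^2\rfloor+1$.
The vectors $\phi(\hat h)$, taken over all averages of $k$ terms, form a
symmetric set $\mathcal N$ of size at most $f^k$. Every $\phi(h_x)$ is at
distance less than $1/4$ from a point of $\mathcal N$.

If $z,z'\in\mathcal N$ are both that close to $\phi(h_x)$, the cosine of their
angle is at least $7/8$. The Johnson--Lindenstrauss lemma \cite{JL} gives a
linear map $\Gamma\colon\R^v\to\R^L$ with $L\le Ck\log f$ such that
$\Gamma z\cdot\Gamma z'>0$ for all such pairs, including those with $z=z'$. Then
\[
 x\longmapsto\sum_{z\in\mathcal N}
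 \max\bigl\{0,\tfrac14-|\phi(h_x)-z|\bigr\}\,\Gamma z
\]
is an odd map $K\to\R^L\setminus\{0\}$.
\end{proof}

\section{Sphere packings and the topology of Vietoris--Rips complexes}
\label{sec:consequences}

Let $\Delta_m$ be the optimal density of a packing of $\R^m$ by congruent balls,
and let $\kappa_m$ be the volume of the unit ball. For a closed Riemannian
$m$-manifold $X$, it is classical (see \cite{BHS}) that
\begin{equation}\label{eq:weyl}
 \lim_{\delta\to0}\pack(X,\delta)\,\kappa_m(\delta/2)^m=\Delta_m\vol(X).
\end{equation}

\begin{corollary}[Packing density]\label{cor:density}
Fix $m\ge1$. Let either $X=\RP^m$ and $\delta_n=\pi-c_{m,n}$, or $X=\Sp^m$ and
$\delta_n=g_{m,n}(2\sqrt n)$. Then
\[
 \Delta_m\le\liminf_{n\to\infty}\frac{n\,\kappa_m(\delta_n/2)^m}{\vol(X)}
 \le\limsup_{n\to\infty}\frac{n\,\kappa_m(\delta_n/2)^m}{\vol(X)}
 \le Cm^2\log^2(2m)\,\Delta_m .
\]
\end{corollary}

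\begin{proof}
For large $n$, Theorem~\ref{thm:A} or Theorem~\ref{thm:C}(i) shows that
$\delta_n$ is at least the optimal separation of $n+2$ points in $X$. With
\eqref{eq:weyl} this gives the first inequality. Next, $\delta_n\le\pi/2$ by
\eqref{eq:chain} or Theorem~\ref{thm:C}(iii). Apply Theorem~\ref{thm:A} or
Theorem~\ref{thm:C}(ii) with $\varepsilon=1/(2m)$ and
$\delta=(1-\varepsilon)\delta_n$ to obtain
\[
 n+1\le\Lambda(m,\varepsilon)\pack\bigl(X,(1-\varepsilon)^2\delta_n\bigr).
\]
Hence $\delta_n\to0$. The last inequality follows from \eqref{eq:weyl} and
$(1-\varepsilon)^{-2m}\le4$.
\end{proof}

Taking $m$-th roots, we find that for $n$ large in terms of $m$ the angle
$\pi-c_{m,n}$ is within a factor $1+O(\log(2m)/m)$ of the optimal separation of
$n+1$ lines. The covering bound gives an upper estimate of at least $1$ in
Corollary~\ref{cor:density}, whereas $\Delta_m\le2^{-(0.599+o(1))m}$ by
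\cite{KL}.

\begin{corollary}[Exponential growth rate]\label{cor:rate}
Put $E(\delta):=\limsup_{m\to\infty}\frac1m\log_2P_m(\delta)$. At every
continuity point $\delta\in(0,\pi/2)$ of this monotone function,
\[
 \limsup_{m\to\infty}\frac1m\log_2\coind\VR(\Sp^m;\pi-\delta)=E(\delta),
\]
and the same holds for the index.
\end{corollary}

\begin{proof}
In \eqref{eq:A}, let $m\to\infty$ and then $\varepsilon\to0$.
\end{proof}

For example, the Kabatiansky--Levenshtein bound \cite{KL} and \eqref{eq:A} give
$\ind\VR(\Sp^m;2\pi/3)\le2^{0.402m}$ for large $m$. The covering bound is
$2^{(1+o(1))m}$, and greedy codes give the lower bound $2^{0.207m}$.

\begin{corollary}[Connectivity]\label{cor:conn}
The complex $\VR(\Sp^m;\pi-\delta)$ has nonzero reduced mod-two homology in some
degree less than $\Lambda(m,\varepsilon)P_m((1-\varepsilon)\delta)$.
\end{corollary}

\begin{proof}
Suppose that the reduced mod-two homology of a complex with a free involution
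vanishes below degree $k$. By the Gysin sequence, the $k$-th power of the class
of the double cover is nonzero, so the index is at least $k$. Now use
\eqref{eq:A}.
\end{proof}

This improves the upper bound on connectivity of Adams, Bush and Virk
\cite{ABV}, which rests on the covering bound, by an exponential factor.

\section{Comparison with previous work}\label{sec:previous}

\noindent\emph{Packings and coverings.}
The upper bound in \cite{ABF} assigns one odd coordinate to each ball of a
cover. Since the balls have radius $\delta/2$, their number is at least the
volume bound for codes. The lower bound in \cite{ABF}, also used in \cite{LMWa},
maps a cross-polytope onto a code. Theorem~\ref{thm:A} says that arbitrary odd
maps gain at most a polynomial factor over these simplicial ones.

\medskip
\noindent\emph{Vertex and facet counts.}
Theorem~\ref{thm:FLM} is applied in \cite{FHMNV} to triangulations of projective
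space, to triangle-free graphs, and to sign complexes. Their bound in terms of
VC dimension is the closest precursor of Lemma~\ref{lem:flag}, and gives that
lemma with $\log^3$ in place of $\log^2$. Applied directly to a net, either
estimate loses a factor that is unbounded as $\delta\to0$, and so cannot detect
$\Delta_m$. Proposition~\ref{prop:local} removes this loss. Encoding a set by a
small subset goes back to Kleitman and Winston \cite{KW}, and the decomposition
in Lemma~\ref{lem:regions} is Awerbuch's region growing \cite{Awerbuch}, applied
to packing numbers.

\medskip
\noindent\emph{The first plateau.}
The join $J$ was identified with the first new homotopy type of the metric
thickening of $\Sp^m$ in \cite{AAF}, and $q_m=\coind J$ is
\cite[Theorem~A]{LMWb}. The logarithmic bound in \cite{LMWb} joins $\Sp^m$ with
a sphere mapped into $F$. It is shown there that $\coind F=2\log_2(m+1)+O(1)$,
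so the maps needed for Theorem~\ref{thm:B} cannot arise in that way. The use of
odd self-maps to remove obstructions of odd order is taken from
\cite[Theorem~C]{LMWb}. That criterion requires vanishing homology and yields
$q_m\ge m+4$ for $m\ge2$. We apply a relative version to the pair $(J',J)$.
Crabb \cite{Crabb} proved related convex-hull theorems with characteristic
classes; such arguments do not produce maps from spheres.

\medskip
\noindent\emph{Collapsing Voronoi cells.}
The correspondence in Theorem~\ref{thm:C}(i) collapses cells to the points of a
code, following Harrison and Jeffs \cite{HJ}. We use the regular-simplex cells
of \cite{LMS,KLM}, with a local modification that makes the relation surjective.

\section{Bounding the index by packing numbers}\label{sec:index}

\subsection{Flag complexes}

\begin{lemma}[Container bound]\label{lem:flag}
A free flag complex $K$ with $v$ vertices satisfies
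$\ind K+1\le C\,\omega(K)\log^2v$.
\end{lemma}

\begin{proof}
Let $K'$ be the complex of all subsets of containers. We have
$\mathcal C(-S)=-\mathcal C(S)$, and no container includes two opposite
vertices. Hence $K'$ is a free complex. It has at most $v^{\omega(K)}$ maximal
faces, because this bounds the number of cross sets.

We claim that $K\subseteq K'$. Let $\sigma$ be a simplex of $K$. Singletons are
cross sets, so we may choose a cross set $S\subseteq\sigma$ that is maximal
under inclusion. Every $u\in\sigma$ lies in $N(S)$. Suppose that also
$-u\in N(S)$. Then $u\notin S$, since $-u$ is neither equal nor adjacent to $u$.
Both $u$ and $-u$ are adjacent to every vertex of $S$, so $S\cup\{u\}$ is a
larger cross set in $\sigma$. This contradiction proves
$\sigma\subseteq\mathcal C(S)$. Now apply Theorem~\ref{thm:FLM} to $K'$.
\end{proof}

\subsection{Localization}

Let $X$ be $\Sp^m$ or $\RP^m$. Both are homogeneous and nonnegatively curved.
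Comparing the volumes of balls of radii $r+s/2$ and $s/2$ by the Bishop--Gromov
inequality, we find that every closed ball $B$ of radius $r$ satisfies
\begin{equation}\label{eq:growth}
 \pack(B,s)\le(1+2r/s)^m .
\end{equation}

\begin{lemma}[Region growing]\label{lem:regions}
Let $Y\subset X$ be finite and let $\eta>0$. There is a partition
$Y=U_1\sqcup\dots\sqcup U_\ell$ such that each $U_j$ lies in a ball of radius
$Cm\log(2m)\,\eta$ and
\[
 \sum_{j=1}^\ell\pack(U_j,\eta)\le2\pack(X,\eta).
\]
\end{lemma}

\begin{proof}
Suppose that $U_1,\dots,U_{j-1}$ have been chosen and that the remaining set
$Y_j$ is nonempty. Choose $y\in Y_j$, and put
$B_i:=\{z\in Y_j:d(y,z)\le i\eta\}$. Let $i\ge0$ be the least integer with
$\pack(B_{i+1},\eta)\le2\pack(B_i,\eta)$. By minimality and \eqref{eq:growth},
\[
 2^i\le\pack(B_i,\eta)\le(1+2i)^m,
\]
so $i+1\le Cm\log(2m)$. Set $U_j:=B_{i+1}$, and choose an $\eta$-separated set
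$T_j\subseteq B_i$ of maximum size. Every point of $Y_j\setminus U_j$ is at
distance greater than $\eta$ from $T_j$. The union of all the $T_j$ is therefore
$\eta$-separated, and $\pack(U_j,\eta)\le2|T_j|$.
\end{proof}

\begin{proposition}[Index and packing]\label{prop:local}
Let $0<s\le\eta$, and let $Y\subset X$ be $s$-separated. Let $K$ be a free flag
complex whose pairs of opposite vertices are labeled bijectively by $Y$. Assume
that the labels of every cross set are $\eta$-separated. Then
\[
 \ind K+1\le Cm^2\log^2(2m\eta/s)\,\pack(X,\eta).
\]
\end{proposition}

\begin{proof}
Take the partition of Lemma~\ref{lem:regions}, and let $K_j$ be the subcomplex
induced on the vertices labeled by $U_j$. It is a free flag complex with
$\omega(K_j)\le\pack(U_j,\eta)$. It has $2|U_j|$ vertices, and
\eqref{eq:growth} gives $\log(2|U_j|)\le Cm\log(2m\eta/s)$. By
Lemma~\ref{lem:flag}, there are odd maps
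$\phi_j\colon K_j\to\R^{k_j}\setminus\{0\}$ with
\[
 k_j\le Cm^2\log^2(2m\eta/s)\,\pack(U_j,\eta).
\]
The complex $K$ is contained in the join $K_1*\dots*K_\ell$. On this join, the
map $\sum_jt_jx_j\mapsto(t_j\phi_j(x_j))_j$ is odd and nowhere zero. Hence
$\ind K+1\le\sum_jk_j$, and Lemma~\ref{lem:regions} bounds this sum.
\end{proof}

\section{Stabilization of regular simplices and proof of Theorem~\ref{thm:B}}
\label{sec:plateau}

We use the notation of Definition~\ref{def:stab} and put
\[
 k:=\lfloor N/2\rfloor=\lfloor m/2\rfloor+1 .
\]
Thus $k\le m$ and $m+1+k=\lfloor3m/2\rfloor+2$.

\subsection{A fixed point and homological stability}

\begin{lemma}[Fixed point]\label{lem:fixed}
The involution of $F'$ has a fixed point.
\end{lemma}

\begin{proof}
Let $\pi\in\Sym_{N'}$ be a product of $m+1$ disjoint transpositions. Its two
eigenspaces in $H_{N'}$ have dimension $m+1$. Choose an isometry
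$g\colon H_{N'}\to W'$ that carries the $(-1)$-eigenspace onto $W$. Then
$((-1)\oplus1)\,g=g\pi$, so $[g]$ is fixed.
\end{proof}

\begin{lemma}[Stability]\label{lem:stability}
$H_i(F',F;\F_2)=0$ for $i\le k$.
\end{lemma}

\begin{proof}
Put $G:=\Isom(H_{N'},W')\cong O(2m+2)$ and $E:=G/\Sym_N$. The stabilization
factors as $F\to E\to F'$. We show that the relative mod-two homology of each
map vanishes in degrees at most $k$.

Restriction to $H_N^\perp$ makes $E$ a fiber bundle over the Stiefel manifold
$\Isom(H_N^\perp,W')$ of $(m+1)$-frames in $\R^{2m+2}$. The fiber over $\lambda$
is $F$, and the base is $m$-connected. Hence the pair $(E,F)$ is $m$-connected,
and its homology vanishes in degrees at most $m$. This suffices, since $k\le m$.

The group $\Sym_{N'}$ acts freely on $G$. Up to homotopy, $F'$ is therefore a
bundle over $B\Sym_{N'}$ with fiber $G$, and $E$ is its pullback to $B\Sym_N$.
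The relative Serre spectral sequence is
\[
 H_p\bigl(\Sym_{N'},\Sym_N;H_q(G;\F_2)\bigr)\Longrightarrow H_{p+q}(F',E;\F_2).
\]
Nakaoka's theorem \cite{Nakaoka} states that
$H_p(\Sym_a;\F_2)\to H_p(\Sym_{a+1};\F_2)$ is an isomorphism when $2p\le a$. So
$H_p(\Sym_{N'},\Sym_N;\F_2)=0$ for $p\le k$.

Even permutations act on $G$ by translations in the identity component of the
orthogonal group, and hence act trivially on $A:=H_q(G;\F_2)$. The action on $A$
is thus generated by a single involution $t$. Since $(1+t)^2=0$, both
$\ker(1+t)$ and $A/\ker(1+t)$ are trivial modules. By the long exact sequence of
coefficients, $H_p(\Sym_{N'},\Sym_N;A)=0$ for $p\le k$. The spectral sequence
now gives the required vanishing.
\end{proof}

\subsection{Odd maps into the join}

\begin{proposition}\label{prop:join}
There is an odd map $\Sp^{m+1+k}\to J$.
\end{proposition}

\begin{proof}
If we ignore the involutions, $J$ and $J'$ are the $(m+1)$-fold suspensions of
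the connected manifolds $F$ and $F'$. They are therefore $2$-connected finite
complexes, and Lemma~\ref{lem:stability} gives $H_i(J',J;\F_2)=0$ for
$i\le m+1+k$. The integral relative homology groups in these degrees are then
finite of odd order. By the relative Hurewicz theorem modulo odd torsion groups
\cite{Serre},
\begin{equation}\label{eq:odd}
 \text{every element of $\pi_i(J',J)$ has odd order for }2\le i\le m+1+k .
\end{equation}

Let $D^{j+1}$ be the unit ball with the involution $x\mapsto-x$. We construct
odd maps of pairs
\[
 g_j\colon(D^{j+1},\Sp^j)\longrightarrow(J',J),\qquad m\le j\le m+1+k .
\]
For $j=m$, take the inclusion of the cone $D^{m+1}=\Sp^m*\{p\}$, where $p$ is
the fixed point of Lemma~\ref{lem:fixed}.

Suppose that $g_j$ is given and $j\le m+k$. By \eqref{eq:odd}, its class in
$\pi_{j+1}(J',J)$ has odd order $e$. Write $D^{j+1}\subset\mathbb C\times\R^{j-1}$
and put $\mu(re^{\mathrm i\theta},x):=(re^{\mathrm ie\theta},x)$, which
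multiplies the polar angle by the integer $e$. This is an odd self-map of
$(D^{j+1},\Sp^j)$ of degree $e$. Hence $g_j\circ\mu$ is odd and represents zero
in $\pi_{j+1}(J',J)$. It is therefore homotopic, relative to $\Sp^j$, to a map
into $J$.

Regard this homotopy as a map on the upper half of $D^{j+2}$. It equals
$g_j\circ\mu$ on the equatorial ball and sends the upper hemisphere into $J$.
Because $g_j\circ\mu$ is odd, the map extends oddly to the lower half. This
defines $g_{j+1}$. The boundary of $g_{m+1+k}$ is the required map.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{The odd function.} We use a set-valued form of the map in
\cite[Lemma~2.2]{LMWb}. Write points of $J$ as $[x,P,t]$, where $x\in\Sp^m$, the
set $P\subset\Sp^m$ is the vertex set of a regular simplex, and $t\in[0,1]$. The
ends $t=0$ and $t=1$ are $\Sp^m$ and $F$. Let $\mathcal K\subset J\times\Sp^m$
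consist of the pairs $([x,P,t],y)$ that satisfy at least one of
\[
 \bigl(t\le\tfrac13,\ y=x\bigr),\qquad
 \bigl(\tfrac13\le t\le\tfrac23,\ y\in P,\ x\cdot y\ge0\bigr),\qquad
 \bigl(t\ge\tfrac23,\ y\in P\bigr).
\]
This set is compact and invariant under simultaneous negation. Its fibers over
$J$ are nonempty because the vertices of $P$ sum to zero. Each fiber lies either
in $P$ or in $\{x\}\cup\{y\in P:x\cdot y\ge0\}$, and so has diameter at most
$\zeta_m$.

For $m<n\le m+1+k$, Proposition~\ref{prop:join} gives an odd map
$g\colon\Sp^n\to J$ by restriction. Choose an odd function $f$ with
$(g(z),f(z))\in\mathcal K$ for all $z\in\Sp^n$. By compactness, $f$ sends small
neighborhoods of $z$ into any prescribed neighborhood of the fiber over $g(z)$.
Its modulus of discontinuity is thus at most $\zeta_m$. It is also at least
$c_{m,n}\ge\zeta_m$. This proves the first assertions and the lower bound in
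\eqref{eq:B}.

\smallskip
\emph{The upper bound.} Let $L$ be the line bundle of the double cover
$F\to F/{\pm}$, and let $w:=w_1(L)$. By \cite[Theorem~A and
Proposition~5.1]{LMWb}, we have $q_m\le m+1+h$, where $h$ is the largest integer
with $w^h\ne0$. It suffices to prove $w^{m+2}=0$.

The group $\Sym_N\times\{\pm1\}$ acts freely on $\Isom(H_N,W)$ with quotient
$F/{\pm}$. Let $V$ be the vector bundle associated with the representation $H_N$
of $\Sym_N$. The tautological isometry gives $V\cong L^{\oplus(m+1)}$, so
\[
 w_1(V)=(m+1)w,\qquad w_{m+1}(V)=w^{m+1}.
\]
The mod-two cohomology of $\Sym_N$ is detected on elementary abelian
$2$-subgroups \cite{Quillen}. An intransitive subgroup fixes a nonzero vector of
$H_N$, so $w_{m+1}$ restricts to zero on it. If $N$ is odd, all these subgroups
are intransitive, and $w^{m+1}=0$. If $N$ is even, a transitive one acts
regularly and has order $N\ge4$. It then consists of even permutations, so $w_1$
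restricts to zero on it. In this case $w^{m+2}=w_1(V)w_{m+1}(V)=0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:C}}\label{sec:assembly}

Throughout this section put
\[
 \eta:=(1-\varepsilon)\delta,\qquad s:=\varepsilon\delta/4 .
\]
Then $s\le\eta\le4s/\varepsilon$. For a suitable $C_0$, the bound in
Proposition~\ref{prop:local} is at most $\Lambda(m,\varepsilon)\pack(X,\eta)$.

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}
Let $u_1,\dots,u_k\in\Sp^m$ represent lines with pairwise angles at least
$\delta$. The points $\pm u_i$ span the boundary of a cross-polytope in $Z$.
This gives the first inequality in \eqref{eq:A}, as in \cite{ABF}. The second is
the Borsuk--Ulam theorem.

For the third, let $Y$ be a maximal $s$-separated subset of $\RP^m$, and let
$\widetilde Y\subset\Sp^m$ be its preimage. Choose an odd function
$\rho\colon\Sp^m\to\widetilde Y$ that moves every point by less than $s$. It
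induces an odd simplicial map
\[
 Z\longrightarrow K:=\VR(\widetilde Y;\pi-\eta).
\]
The complex $K$ is free and flag. If $u$ is adjacent in $K$ to both $u'$ and
$-u'$, then $\eta\le d(u,u')\le\pi-\eta$. So cross sets have $\eta$-separated
images in $\RP^m$. Proposition~\ref{prop:local} gives
$\ind Z+1\le\ind K+1\le\Lambda(m,\varepsilon)P_m(\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

We identify $\Sp^n_R$ with $\Sp^n$ carrying the metric $Rd$. For $x,x'\in\Sp^n$
and $y,y'\in\Sp^m$,
\begin{equation}\label{eq:defect}
 R\,d(x,x')-d(y,y')=\pi R-\bigl(R\,d(x,-x')+d(y,y')\bigr).
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Realize $\Sp^n$ as the unit sphere of $H_{n+2}$, and cover it by the cells
$M_i:=\{x:x_i=\max_jx_j\}$. Put $\tau:=\pi/(2R)$. The hypothesis on $R$ gives
\[
 \tau\le\pi/24,\qquad \tau\le\sqrt{2/(n+2)} .
\]
We first show that
\begin{equation}\label{eq:cell}
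 x,x'\in M_i\quad\Longrightarrow\quad d(x,-x')\ge\tau .
\end{equation}
Let $x_j$ be the smallest coordinate of $x$. The coordinates of $x$ have
variance $1/(n+2)$, so $x_i-x_j\ge2/\sqrt{n+2}$. Also $x_i'-x_j'\ge0$. Hence
$\sqrt2\,|x+x'|\ge2/\sqrt{n+2}$, and \eqref{eq:cell} follows from
$d(x,-x')\ge|x+x'|$.

Let $p_1,\dots,p_{n+2}\in\Sp^m$ be $\delta$-separated. Put
$a:=(1,-1,0,\dots,0)/\sqrt2$. The open ball of radius $\pi/6$ about $a$ meets no
cell other than $M_1$. Let $U$ be the closed ball of radius $\pi/12$ about $a$,
and choose $a'$ with $d(a,a')=\pi/24$. Define $f(x):=-p_1$ for $x\in-U$. For
every other $x$, put $f(x):=p_i$ for some $i$ with $x\in M_i$. Then
\[
 \mathcal R:=\operatorname{graph}(f)\ \cup\ \{(a,y):y\cdot p_1\ge0\}
 \ \cup\ \{(-a',y):y\cdot p_1\le0\}
\]
is a correspondence.

Let $(x,y),(x',y')\in\mathcal R$. Clearly
$d(y,y')-R\,d(x,x')\le\pi\le\pi R-\delta$. By \eqref{eq:defect}, it remains to
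prove $R\,d(x,-x')+d(y,y')\ge\delta$. This is immediate if $d(x,-x')\ge\tau$.
Assume that $d(x,-x')<\tau$. Up to exchanging the two pairs, there are four
cases.
\begin{itemize}[nosep]
\item If $(x,y)$ is in the second part of $\mathcal R$, then $x'\in-U$ and
$x'\ne-a'$. So $y'=-p_1$ and $d(y,y')\ge\pi/2$.
\item If $(x,y)$ is in the third part, then $x'\in U$ and $x'\ne a$. So $y'=p_1$
and $d(y,y')\ge\pi/2$.
\item If both pairs are in the graph and $x'\in-U$, then $d(x,a)<\pi/6$. So
$y=p_1$ and $y'=-p_1$.
\item If both pairs are in the graph and $x,x'\notin-U$, then $y$ and $y'$ are
different code points by \eqref{eq:cell}.
\end{itemize}
In each case $d(y,y')\ge\delta$. Thus $\mathcal R$ has distortion at most
$\pi R-\delta$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Choose a correspondence of distortion at most $\pi R-\delta+s$, and a function
$f\colon\Sp^n\to\Sp^m$ whose graph it contains. Take an antipodally symmetric
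triangulation of $\Sp^n$ with mesh at most $s/R$. If $x$ and $x'$ are vertices
of one simplex, possibly equal, then \eqref{eq:defect} applied to $x$ and $-x'$
gives
\begin{equation}\label{eq:far}
 d\bigl(f(x),f(-x')\bigr)\ge\delta-2s .
\end{equation}

Let $Y$ be a maximal $s$-separated subset of $\Sp^m$, and let
$\rho\colon\Sp^m\to Y$ move every point by less than $s$. Let $K$ be the flag
complex on $Y\times\{+,-\}$ in which distinct vertices of equal sign are always
adjacent, and $(y,+)$ is adjacent to $(y',-)$ exactly when $d(y,y')\ge\eta$.
Changing signs makes $K$ a free complex, and its cross sets have
$\eta$-separated labels.

Send each vertex $x$ of the triangulation to the midpoint of the edge joining
$(\rho f(x),+)$ and $(\rho f(-x),-)$. By \eqref{eq:far} and $\delta-4s=\eta$,
the vertices of a simplex are sent into a single simplex of $K$. The affine
extension is an odd map $\Sp^n\to K$. The Borsuk--Ulam theorem and
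Proposition~\ref{prop:local} now give
$n+1\le\ind K+1\le\Lambda(m,\varepsilon)A_m(\eta)$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Suppose that $g_{m,n}(R)>\pi/2$. As in \eqref{eq:far}, we obtain a function $f$
and a symmetric triangulation such that $f(x)\cdot f(-x')<0$ for all vertices
$x,x'$ of one simplex. At a point with barycentric coordinates $(\lambda_x)$,
the vectors $\sum_x\lambda_xf(x)$ and $\sum_x\lambda_xf(-x)$ then have negative
inner product. Their difference defines an odd map
$\Sp^n\to\R^{m+1}\setminus\{0\}$, which is impossible for $n>m$. Hence
$g_{m,n}(R)\le\pi/2$.

If $n\le2m$, the vertices of the cross-polytope give
$A_m(\pi/2)\ge2m+2\ge n+2$. Part~(i) yields $g_{m,n}(R)=\pi/2$, which is the
stated formula.
\end{proof}

\end{document}
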